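\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\B}{\mathbf B}
\newcommand{\HH}{\mathbf H}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\vspace{.2cm}\noindent{\bf #1}}

\begin{document}

\title[Embedded $H$-disks]{Nonexistence and existence of embedded\\ solutions to the $H$-Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Coskunuzer asserts that a separating, nullhomotopic Jordan curve in the boundary of an $H_0$-convex manifold $M$ with $H_2(M)=0$ bounds an embedded minimizing $H$-disk whenever $0\le H<H_0$. We show that this is false for every $H>0$: there is a handlebody in $\BR^3$ where such a curve bounds no embedded $H$-disk at all. Minimizing $H$-disks fail to be embedded even in the unit ball. We then prove a corrected statement. If the curve bounds a disk in $\partial M$, then it bounds an embedded stable $H$-disk.
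\end{abstract}

\maketitle

\section{Introduction}

Meeks and Yau \cite{MY1,MY2} proved that a least area disk spanning a Jordan curve in the boundary of a mean convex $3$-manifold is embedded. For disks of constant mean curvature $H$, the classical theory \cite{Hi,Gu} gives immersed solutions. Coskunuzer \cite[Theorems 1.1 and 4.1]{Co} stated the following extension of the Meeks--Yau theorem.

\vspace{.2cm}
\noindent $(*)$ {\em Suppose that $M$ is $H_0$-convex, that $H_2(M)=0$, and that the Jordan curve $\Gamma\subset\partial M$ separates $\partial M$ and is nullhomotopic in $M$. If $0\le H<H_0$, then $\Gamma$ bounds a minimizing $H$-disk in $M$, and all such disks are embedded.}
\vspace{.2cm}

Our aim was to give a simpler proof of $(*)$. No such proof is possible, because {\em $(*)$ is false for every $H>0$}.

\begin{thm}\label{A}
Let $0<H<H_0$. There are a smooth $H_0$-convex handlebody $M\subset\BR^3$ of genus two, and a smooth Jordan curve $\Gamma\subset\partial M$, separating in $\partial M$ and nullhomotopic in $M$, such that $\Gamma$ bounds no embedded $H$-disk in $M$.
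\end{thm}

A handlebody has $H_2=0$, so all the hypotheses of $(*)$ hold. The conclusion does not depend on how ``minimizing'' is interpreted, or on a choice of orientation. Restricting $(*)$ to the unit ball $\B\subset\BR^3$ does not save it either.

\begin{thm}\label{B}
For each $H\in(0,1)$, there is a smooth oriented Jordan curve in $\partial\B$ for which no minimizing $H$-disk in $\B$ is embedded.
\end{thm}

What we can prove in place of $(*)$ is the following. It needs no assumption on $H_2(M)$, and it gives stable surfaces instead of minimizing ones.

\begin{thm}\label{C}
Let $M$ be a compact $H_0$-convex $3$-manifold with smooth boundary, and let $0<H<H_0$. Let $\Gamma$ be a Jordan curve which separates a component of $\partial M$, and let $S$ be one of its two sides.
\begin{enumerate}
\item[(a)] If $\Gamma$ is smooth, then it bounds a compact, connected, embedded stable $H$-surface in $M$ with Euler characteristic at least $\chi(S)$.
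\item[(b)] If $\ov S$ is a disk, then $\Gamma$ bounds an embedded stable $H$-disk in $M$. Here no regularity of $\Gamma$ is assumed.
\end{enumerate}
\end{thm}

In Theorem \ref{A}, both sides of $\Gamma$ have genus one, so (b) already fails for the next topological type of $S$. Part (b) does recover the existence statement for the unit ball announced in \cite{Co}.

\begin{cor}\label{D}
If $M$ in Theorem \ref{C} is a $3$-ball, then every Jordan curve in $\partial M$ bounds two distinct embedded $H$-disks in $M$. For $M=\B$, this holds for all $H\in(0,1]$.
\end{cor}

The closest earlier work is that of Sarnataro and Stryker \cite[Section 3]{SS}. They showed that when the $H$-functional is minimized in an isotopy class, two sheets can press against each other, so that the limit is not an $H$-surface. Crossing spherical caps also appear in \cite[Section 5.4]{Co}, where they are regarded as avoidable. Our examples use the same collision, and add a linking argument which makes it unavoidable. In Theorem \ref{C}, we borrow the idea of passing to an outermost surface, known for minimal disks \cite{MY2,Li} and for horizons \cite{AM}. Controlling topology by a covering space is also an old idea, used in Dehn's lemma \cite{MY1} and in topological censorship \cite{GSWW}.

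\vspace{.2cm}
\noindent{\em Outline of the proofs:} For Theorem \ref{A}, the maximum principle forces a diameter of a round ball in $M$ to lie on one side of any embedded $H$-disk, while the equator lies on the other. This gives two linked loops which a disk cannot separate. For Theorem \ref{C}, we take the region of least {\em volume} between $S$ and an $H$-surface of any topology. If this region had more first cohomology than $S$, minimizing in one double cover would give a smaller region.

Section 2 fixes the conventions and lists the results we quote. Section 3 contains the counterexamples, and Section 4 the existence theorem. In Section 5, we locate the error in \cite{Co}.

\section{Preliminaries}

We write $|\cdot|$ for area, $\|\cdot\|$ for volume, $P$ for perimeter, and $\HH$ for the mean curvature vector. Mean curvature is the average of the principal curvatures.

\subsection{The $H$-Plateau problem}
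An {\em $H$-surface} is a smooth surface with $|\HH|=H$. A compact Riemannian $3$-manifold $M$ with smooth boundary is {\em $H_0$-convex} if, along $\partial M$, the vector $\HH$ points inward and $|\HH|\ge H_0$. An {\em embedded disk} is a topologically embedded closed disk whose interior is a $C^2$ surface.

Suppose that $\Gamma$ splits $\partial M$ into open sets $S^+$ and $S^-$. Choosing the labels amounts to orienting $\Gamma$. As in \cite{Co}, an $H$-disk is {\em minimizing} if it minimizes
$$\I_H(\Sigma)=|\Sigma|+2H\,V(\Sigma)$$
among immersed disks in $M$ with boundary $\Gamma$, where $V(\Sigma)$ is the oriented volume enclosed by $\Sigma$ and $S^-$. In $\B$, minimizers exist for $H\le1$ by \cite{Hi,Gu}. An $H$-surface is {\em stable} if $\int|\nabla f|^2\ge\int(|A|^2+\mathrm{Ric}(\nu,\nu))f^2$ for all $f$ compactly supported in its interior.

\subsection{The maximum principle}
We only need the second derivative test.

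\begin{lem}\label{max}
If a surface $\Sigma_2$ touches $\Sigma_1$ at an interior point, and lies on the side to which the normal $\nu$ points, then $\langle\HH_2,\nu\rangle\ge\langle\HH_1,\nu\rangle$ there. In particular, for $0<H<H_0$:
\begin{enumerate}
\item[(i)] An $H$-surface in an $H_0$-convex $M$ has no interior point on $\partial M$.
\item[(ii)] Two domains with disjoint interiors cannot touch at a point near which both are bounded by $H$-surfaces with $\HH$ pointing outward.
\end{enumerate}
\end{lem}

\subsection{Regularity results}
The next three results concern smooth Riemannian $3$-manifolds. They are used only in Section 4.

\begin{lem}[{\cite{Mo}, see \cite[Section 2.3]{ZZ}}]\label{reg}
Let $h\in\BR$. Suppose that a set minimizes $P+h\|\cdot\|$ under changes compactly supported in an open set $U$. Then in $U$, up to a null set, it is a closed domain with smooth embedded boundary, and its outer normal satisfies $\dv\nu=-h$.
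\end{lem}

\begin{lem}[\cite{RST}]\label{curv}
A two-sided stable $H$-surface $\Sigma$ in a closed manifold $N$ satisfies $|A(p)|\le C/\min\{1,\dist_\Sigma(p,\partial\Sigma)\}$, where $C=C(N)$.
\end{lem}

\begin{lem}[{\cite{Al}, see also \cite{Bo}}]\label{allard}
Let $\Gamma$ be a smooth Jordan curve in a closed manifold $N$. Let $\Sigma$ be a properly embedded surface in $N-\Gamma$ with finite area and bounded mean curvature. Then at each $p\in\Gamma$, the blow-ups of $\Sigma$ subconverge as varifolds to a cone. If this cone is a half-plane with multiplicity one, then near $p$ the set $\Sigma\cup\Gamma$ is a $C^1$ surface with boundary $\Gamma$.
\end{lem}

\section{Failure of embeddedness in $H_0$-convex domains}

Let $M\subset\BR^3$ be a compact smooth domain with connected boundary, and let a smooth Jordan curve $\Gamma$ split $\partial M$ into $S^+$ and $S^-$. Let $\Sigma\subset M$ be an embedded disk with $\Sigma\cap\partial M=\partial\Sigma=\Gamma$. Apply the Jordan--Brouwer theorem to the closed surface $\Sigma\cup S^-$. It shows that $M-\Sigma$ is the disjoint union of relatively open sets $\Omega^\pm\supset S^\pm$, which lie on opposite sides of $\Sigma$ at each of its interior points.

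\begin{lem}\label{link}
Let $c$ be a loop in $\Omega^-$ which is nullhomotopic in $M$. Then $c$ has linking number zero with every loop in $\BR^3-(\Omega^-\cup\Sigma)$. The same holds for $\Omega^+$.
\end{lem}

\begin{proof}
As $\Sigma$ is a disk, the Tietze theorem gives a retraction $\Omega^+\cup\Sigma\to\Sigma$. Extended by the identity, it retracts $M$ onto $\Omega^-\cup\Sigma$. Hence $c$ is nullhomotopic in $\Omega^-\cup\Sigma$.
\end{proof}

We also need to attach thin handles. This is a familiar construction (compare \cite{LM}), and we include it to keep track of the constant.

\begin{lem}\label{tube}
Let $H_0<1$. Take finitely many disjoint closed unit balls in $\BR^3$, and finitely many disjoint smooth arcs outside them, which end on the balls and are radial near their ends. Then arbitrarily thin solid tubes, with arbitrarily small feet, can be attached along the arcs so that the union is smooth and $H_0$-convex.
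\end{lem}

\begin{proof}
Put an endpoint at the north pole of a ball. A rotational graph $z(r)$ with $z'=-w/\sqrt{1-w^2}$ has downward mean curvature $(rw)'/2r$, and the sphere corresponds to $w=r$. Fix a small $\rho$, and a cutoff $0\le\psi\le1$ with $\psi=1$ for $r\le\rho/2$ and $\psi=0$ for $r\ge\rho$. For $\e\ll\rho$, replace the sphere over $r\le\rho$ by the graph with
$$w=r+\e(1-\e)\psi(r)/r,\qquad \e\le r\le\rho .$$
Here $w(\e)=1$, and $r\le w<1$ for $r>\e$. The graph lies above the sphere, at a distance which tends to $0$ with $\e$. Its mean curvature is $1+\e(1-\e)\psi'/2r$, which exceeds $H_0$ for small $\e$. For $r\le\rho/2$ it is a piece of an unduloid, which ends at its waist $r=\e$.

Do this at every endpoint, and continue with the tubes of radius $\e$ about the arcs. These have mean curvature $1/(2\e)+O(1)$. At a junction, the radius is a $C^{1,1}$ function $r(z)$. The mean curvature is affine in $r''$, with coefficients continuous in $(r,r')$. So a local mollification keeps it above $H_0$.
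\end{proof}

\subsection{A curve which bounds no embedded $H$-disk}

\begin{proof}[Proof of Theorem \ref{A}]
By scaling, assume that $H_0<1$. Fix $R>1+1/H$. On a unit sphere, with height $z$ measured from its center, call the two disks $\{|z|\ge 1/(2R)\}$ the {\em caps}, and the two annuli $\{0<|z|<1/(2R)\}$ the {\em bands}.

\step{Step 1 - The domain and the curve:}
Take disjoint unit balls $B^+$ and $B^-$, with equators $c^+$ and $c^-$. By Lemma \ref{tube}, attach three tubes with all their feet in the bands. The first joins the two bands of $B^+$, the second joins the two bands of $B^-$, and the third joins $B^+$ to $B^-$. The result is an $H_0$-convex handlebody $M$ of genus two.

A meridian $m$ of the third tube bounds a disk in $M$, and separates $c^+$ from $c^-$ in $\partial M$. Because of the first two tubes, the surface $F=\partial M-(c^+\cup c^-)$ is connected. So a compactly supported isotopy of $F$ can carry any four disjoint smooth disks onto the four caps, in any order. Choose two disks on the $c^-$ side of $m$ and carry them to the caps of $B^+$. At the same time, carry two disks on the $c^+$ side to the caps of $B^-$.

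Let $\Gamma$ be the image of $m$. It is separating in $\partial M$ and nullhomotopic in $M$, and its sides satisfy
$$S^+\supset c^-\cup(\mbox{caps of }B^+),\qquad S^-\supset c^+\cup(\mbox{caps of }B^-).$$

Suppose that $\Gamma$ bounds an embedded $H$-disk $\Sigma\subset M$. By Lemma \ref{max}(i), $\Sigma\cap\partial M=\Gamma$. As $H>0$, the vector $\HH$ points everywhere into $\Omega^+$ or everywhere into $\Omega^-$. The signs play the same role in the construction, so we may assume that it points into $\Omega^+$. Put the center of $B^+$ at the origin.

\step{Step 2 - The vertical diameter of $B^+$ lies in $\Omega^+$:}
Let $o=(0,0,R)$ and $L=\{x\in B^+:|x-o|\le R\}$. This convex lens contains the upper half of the diameter. It meets $\partial B^+$ exactly in the upper cap, which lies in $S^+$.

Suppose that $\Sigma$ meets $L$, and let $q\in\Sigma\cap L$ be closest to $o$. Then $q$ is interior to $B^+$. Hence, near $q$, the surface $\Sigma$ lies outside the sphere about $o$ through $q$. After leaving $q$, the segment from $q$ to $o$ stays in $L-\Sigma$ until it reaches the cap, so this part of it lies in $\Omega^+$. Therefore $\HH(q)$ points toward $o$, and Lemma \ref{max} gives
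$$H\le\frac1{|q-o|}\le\frac1{R-1}<H.$$
So $\Sigma$ misses $L$, and $L\subset\Omega^+$. The same argument applies with $-o$ in place of $o$.

\step{Step 3 - Linking:}
Close up the diameter by a path in the connected surface $S^+$. This gives a loop $\ell\subset\Omega^+$. The flat disk in $B^+$ bounded by $c^+$ meets $\partial M$ only in $c^+\subset S^-$. So $\ell$ meets this disk exactly once, transversally, and the linking number of $\ell$ and $c^+$ is $\pm1$. But $c^+$ lies in $\Omega^-$ and is nullhomotopic in $M$. This contradicts Lemma \ref{link}.
\end{proof}

\subsection{Nonembedded minimizers in the unit ball}

\begin{proof}[Proof of Theorem \ref{B}]
We find an immersed disk which does better than every embedded one.

\step{Step 1 - Calibrations:}
Let $C=\partial\B\cap\{z\le-1/2\}$. Let $Q$ be the ball of radius $1/H$ whose boundary contains $\partial C$ and whose center $o$ lies above $\partial C$. The region $\Omega_0=\B-\mathrm{int}\,Q$ is bounded by $C$ and a spherical cap $D_0$. It lies in the cylinder $Z=\{x^2+y^2\le3/4\}$. Put $I_0=|D_0|+2H\|\Omega_0\|$.

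For a unit vector $v$ near $e_3$, take the inner unit normal of the hemisphere $\{p\in\partial Q:\langle p-o,v\rangle<0\}$, and extend it to be constant in the direction $v$. This gives a unit field $X_v$ on $\B$ with $\dv X_v=-2H$, which is the outer normal of $\Omega_0$ along $D_0$.

Fix such a $v\ne e_3$, and let $X=(X_{e_3}+X_v)/2$. The two fields differ at the south pole. So $|X|\le1-\eta$ in a neighborhood $Y\subset\B\cap\{z<-1/2\}$ of the pole, for some $\eta\in(0,1)$. The chords of $\B$ which are parallel to the $y$-axis and lie in $Y$ project onto a set of area $a>0$ in the $xz$-plane.

Let $D_1=\B\cap\{x=x_0\}$ be a flat disk of radius $\rho$ near $(1,0,0)$. Rotate it about a line in its plane at distance $2\rho$ from its center, to get a solid torus $T$. Fix $\rho$ so small that $2\pi\rho^2<\eta a$ and $T\subset\{z>-1/4\}-Z$.

\step{Step 2 - The curve and an immersed competitor:}
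Let $\sigma$ be the half circle $\partial\B\cap\{y=0,\ z\le0\}$. Join $\Omega_0$ to the slab $\B\cap\{x_0\le x\le x_0+\e\}$ by the $\e$-neighborhood in $\B$ of the arc of $\sigma$ between them. This gives a $3$-ball which meets $\partial\B$ in an annulus, and $\sigma$ crosses this annulus once. Remove a much thinner groove along $\sigma$, and round the corners.

The resulting ball meets $\partial\B$ in a smooth disk $\ov{S^-}$. Let $\Gamma$ be its boundary. Then $\sigma\subset S^+$, and $|S^-\triangle C|=o(1)$ as $\e\to0$. The rest of the boundary of this ball is a disk spanning $\Gamma$, with $\I_H=I_0+2\pi\rho^2+o(1)$.

Now fix a bump function $\varphi\ge0$ supported near the center of $D_1$. Replace the face $x=x_0$ of the slab by the graph $x=x_0+t\varphi$, letting it pass through the other face. The area grows by $O(t^2)$, and the oriented volume drops by $t\int\varphi$. Fixing a small $t$, we get an immersed disk in $\B$ with
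$$\I_H=I_0+2\pi\rho^2-3\kappa+o(1),$$
where $\kappa>0$ does not depend on $\e$.

\step{Step 3 - Embedded disks cost more:}
Let $\e$ be small, and suppose that a minimizing $H$-disk $\Sigma$ is embedded. Then $\Sigma\cap\partial\B=\Gamma$, and $\I_H(\Sigma)\le I_0+2\pi\rho^2-2\kappa$.

By the divergence theorem on $\Omega_0$, the outward flux of $X$ and of $X_{e_3}$ through $C$ is $-I_0$. Apply the divergence theorem to $X$ on $\Omega^-$, and to $X_{e_3}$ on $\Omega^-\cap Z$. Since $X_{e_3}$ points into $Z$ along $\partial Z$, we obtain
$$\I_H(\Sigma)\ge I_0+\eta|\Sigma\cap Y|-o(1),\qquad \I_H(\Sigma)\ge I_0+|\Sigma\cap T|-o(1).$$
The errors are at most $|S^-\triangle C|$. Hence $|\Sigma\cap Y|\le a-\kappa$ and $|\Sigma\cap T|\le2\pi\rho^2-\kappa$.

Apart from a set of measure $o(1)$, the chords of Step 1 have both ends in $S^-$. By the first bound, one such chord $\lambda$ misses $\Sigma$, and so it lies in $\Omega^-$.

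The circles of rotation in $T$ meet $\B$ in arcs, and the projection $T\to D_1$ along them is $1$-Lipschitz. Apart from a set of measure $o(1)$ in $D_1$, these arcs have one end which can be joined to $(1,0,0)$, and one which can be joined to $(-1,0,0)$, within $S^+\cap\{z>-1/4\}$. Almost every such arc is transverse to $\Sigma$, and then meets it an even number of times. By the second bound and the area formula, one such arc $\alpha$ misses $\Sigma$.

Thus $\alpha$, the two joining paths and $\sigma$ form a loop in $\Omega^+$. Its projection to the $xz$-plane is the lower unit half circle, followed by a path in $\{z>-1/4\}$. So it winds once around the line containing $\lambda$. This line, closed up far from $\B$, misses $\Omega^+\cup\Sigma$. This contradicts Lemma \ref{link}.
\end{proof}

\section{Existence of embedded $H$-disks in $H_0$-convex manifolds}

In this section we prove Theorem \ref{C}. Extend $M$ to a closed Riemannian manifold $N$, and let $d=\dist(\cdot,\partial M)$ on $M$. We take $S$ to be open in $\partial M$. Until Step 5 below, $\Gamma$ is smooth.

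An {\em $H$-region} is a smooth domain $\Omega\subset M-\Gamma$, closed in $N-\Gamma$, whose boundary is $S\sqcup\Sigma$, where $\Sigma\subset\mathrm{int}\,M$ is an $H$-surface with $\HH$ pointing out of $\Omega$. We assume nothing about the topology of $\Sigma$, or about its behavior near $\Gamma$.

Let $W$ be one of the following: $M-\Gamma$, an $H$-region, or a double cover of an $H$-region which is trivial over $S$. In the last case, identify $S$ with one of its two lifts. Enlarge $W$ to an open manifold $\wh W$ by an outer collar, taken from $N-\Gamma$ or lifted from it. Let $K$ be the part of the collar attached to $S$. For measurable $E\subset W$, put
$$I(E)=P(E\cup K;\wh W)+2H\|E\|.$$
Thus $I(\emptyset)=|S|$, and $I(\Omega)=|\Sigma|+2H\|\Omega\|$ for an $H$-region $\Omega$.

\begin{lem}\label{min}
$I$ has a minimizer $E\subset W$. It is a closed smooth domain with boundary $S\sqcup T$, where $T$ is an $H$-surface lying over $\mathrm{int}\,M$, with $\HH$ pointing out of $E$.
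\end{lem}

\begin{proof}
A minimizer exists by compactness and lower semicontinuity in $BV_{loc}$. We show that the constraint $E\subset W$ is locally irrelevant. Let $p\in\partial W$. Put $(G,h)=(E,2H)$ if $p\notin S$, and $(G,h)=(W-E,-2H)$ if $p\in S$. In both cases, $G$ minimizes $P+h\|\cdot\|$ near $p$ among subsets of $W$. Also, the outer normal $\nu$ of $W$ satisfies $\dv_{\partial W}\nu+h\ge0$ near $p$.

On $\partial W$, let $\phi=1-k\dist(p,\cdot)^2$. For large $k$, we have $\phi>0$ and $\Delta\phi+(|A|^2+\mathrm{Ric}(\nu,\nu))\phi<0$ near $p$. So the surfaces $\exp(t\phi\nu)$ foliate a neighborhood $U$ of $p$, and the divergence of their unit normal $X$ increases with $t$. Hence $\dv X\ge-h$ on $U-W$. If $F$ differs from $G$ in a compact subset of $U$, the divergence theorem on $F-W$ gives
$$-h\|(F-W)\cap U\|\le\int_{(F-W)\cap U}\dv X\le P(F;U)-P(F\cap W;U).$$
So in $U$, the set $F$ does no better than $F\cap W$, which does no better than $G$.

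By Lemma \ref{reg}, the boundary $T$ of $E\cup K$ in $\wh W$ is therefore a smooth $H$-surface with $\HH$ pointing outward. It lies in $W$, so by Lemma \ref{max}(i) it has no point over $\partial M$. In particular, $E$ contains a neighborhood of $S$ in $W$.
\end{proof}

Call an $H$-region {\em tight} if it minimizes $I$ among its own subsets. By Lemma \ref{min}, tight regions exist, and every $H$-region contains one. A tight region is connected, since any component which misses $S$ could be discarded. Comparison with $\emptyset$ and with $\Omega-B_r(p)$ gives
\begin{equation}\label{area}
|\Sigma|\le|S|,\qquad|\Sigma\cap B_r(p)|\le Cr^2,
\end{equation}
where $C$ depends only on $M$ and $N$. Inward variations give the stability inequality for $f\ge0$. Replacing $f$ by $|f|$ shows that $\Sigma$ is stable.

\begin{proof}[Proof of Theorem \ref{C}]\

\step{Step 1 - There is an $H$-region of least volume:}
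Take tight regions $\Omega_n$ whose volumes tend to the infimum over all $H$-regions. By (\ref{area}) and Lemma \ref{curv}, after passing to a subsequence, $\Sigma_n$ consists near each $p\notin\Gamma$ of a fixed number of disjoint graphs which converge smoothly. The limit graphs miss $\partial M$ by Lemma \ref{max}(i).

We claim that at most one limit graph passes through $p$. Otherwise two consecutive ones do, and they are tangent at $p$ because they do not cross. By Lemma \ref{max}(ii), the gap between the corresponding sheets of $\Sigma_n$ belongs to $\Omega_n$ for large $n$. Remove the part of this gap over a disk of radius $r$ about $p$ in the tangent plane. As $n\to\infty$, this saves area $2\pi r^2+o(r^2)$, and creates a wall of area $O(r^3)$. It also lowers the volume. For small $r$, this contradicts tightness.

So $\Sigma_n$ converges smoothly with multiplicity one in $N-\Gamma$, and $\Omega_n$ converges to an $H$-region $\Omega$ of least volume. An $H$-region properly contained in $\Omega$ would have smaller volume, so there is none. In particular, $\Omega$ is tight.

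\step{Step 2 - The map $H^1(\Omega;\BZ_2)\to H^1(S;\BZ_2)$ is injective:}
Otherwise there is a connected double cover $\pi:W\to\Omega$ which is trivial over $S$. Let $\tau$ be the deck involution. Let $E\subset W$ be given by Lemma \ref{min}, and put $F=E\cup K$. The standard inequality
$$P(F-\tau F)+P(\tau F-F)\le P(F)+P(\tau F)$$
and the symmetry give $P(F-\tau F)\le P(F)$. Since $F-\tau F=(E-\tau E)\cup K$, we get
$$I(E-\tau E)\le I(E)-2H\|E\cap\tau E\|.$$
So $E$ and $\tau E$ have disjoint interiors. By Lemma \ref{max}(ii), they are disjoint. Hence $\pi$ embeds $E$ as an $H$-region in $\Omega$, and $\pi(E)=\Omega$ by Step 1. Then $W$ is the disjoint union of the nonempty closed sets $E$ and $\tau E$, although it is connected.

\step{Step 3 - Regularity along $\Gamma$:}
Choose a smooth function $f$ on $\partial M$ with regular zero set $\Gamma$. Extend it to a thin collar $\{d\le\delta\}$, constant along normals. For small $c>0$, we have $c|f|<\delta$, and the level sets of $d\pm cf$ in the collar have inward mean curvature greater than $H$. By Lemma \ref{max}, $d\pm cf$ cannot have a negative minimum on $(\Sigma\cup\Gamma)\cap\{d\le\delta\}$. Hence $d\ge c|f|$ there.

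Let $p\in\Gamma$, let $L=T_p\Gamma$, and take a tangent cone of $\Sigma$ at $p$ by Lemma \ref{allard}. By the last inequality, the cone lies in a wedge with edge $L$ and angle less than $\pi$, which meets $T_p\partial M$ only in $L$. By Lemma \ref{curv} and (\ref{area}), the blow-ups converge smoothly off $L$, with finite multiplicity, to a minimal surface. So the cone meets the unit sphere in geodesics which can end only on $L$. No great circle fits in the wedge. Hence the cone consists of $k$ half-planes bounded by $L$, counted with multiplicity.

Go around $\Gamma$ inside $M$, from $S$ to the other side of $\partial M$. We start in $\Omega$, cross $k$ sheets, and end outside $\Omega$. So $k$ is odd. Suppose that $k\ge3$. Then the gap between the second and third sheets lies in $\Omega$, and converges to a wedge of angle $\theta\in[0,\pi)$.

Fix a segment of $L$ of length $l$. From the rescaled $\Omega$, remove the tube of radius $\eta$ about this segment. Over the segment, also remove the part of the gap between $L$ and the flat wall which joins the two sheets at distance $1$ from $L$. The volume decreases. In the limit, the perimeter term changes by at most
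$$-2l+2l\sin(\theta/2)+1+C\eta(l+1),$$
where the $1$ bounds the two triangular ends. This is negative for large $l$ and small $\eta$, which contradicts tightness. So $k=1$. By Lemma \ref{allard}, $\Sigma\cup\Gamma$ is a compact $C^1$ surface with boundary $\Gamma$, transverse to $\partial M$.

\step{Step 4 - Proof of (a):}
Now $\ov\Omega=\Omega\cup\Gamma$ is a compact $3$-manifold, homotopy equivalent to $\Omega$. Let $\Sigma_0$ be the component of $\Sigma\cup\Gamma$ containing $\Gamma$, and write $b=\dim H^1(\cdot\,;\BZ_2)$. Poincar\'e--Lefschetz duality and Step 2 give
$$b(S)+b(\Sigma_0)=b(S\cup\Sigma_0)\le b(\partial\ov\Omega)\le2b(\ov\Omega)\le2b(S).$$
So $b(\Sigma_0)\le b(S)$, which is (a). If $S$ is a disk, then so is $\Sigma_0$.

\step{Step 5 - Proof of (b):}
Let $D^2$ be the open unit disk. By the Riemann and Carath\'eodory theorems, there is a homeomorphism $\varphi:\ov{D^2}\to\ov S$ which is conformal in $D^2$. Apply Steps 1--4 to $S_n=\varphi(\{|z|<1-1/n\})$, to get surfaces $\Sigma_n$ and disks $D_n$ with $\partial D_n=\partial S_n$. The compactness argument of Step 1 still applies. So a subsequence of $\Sigma_n$ converges in $N-\Gamma$, smoothly and with multiplicity one, to an embedded stable $H$-surface $\Sigma_\infty\subset\mathrm{int}\,M$.

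We need a barrier function. Fix $H_1\in(H,H_0)$. Near $\partial M$, we have $\Delta d\le-2H_1$ and $\nabla^2d(\nabla d,\cdot)=0$. So $\mathrm{tr}_\Pi\nabla^2d\le-2H_1+C|\nabla^\Pi d|^2$ for every $2$-plane $\Pi$. Let $w=\max\{\delta-d,0\}^3$, where $\delta$ is small and $C\delta\le2$. Then $\mathrm{tr}_\Pi\nabla^2w\ge2H_1|\nabla w|$. Hence, on every $H$-surface in $M$,
\begin{equation}\label{sub}
\Delta_\Sigma w\ge2(H_1-H)|\nabla w|,
\end{equation}
where $\nabla w$ is the ambient gradient.

\vspace{.2cm}
\noindent{\em Claim: If the boundaries of subdisks $E_n\subset D_n$ shrink to a point $p$, then so do the $E_n$.}
\vspace{.2cm}

If $p\notin\Gamma$, then for each small $r$ and all large $n$, the set $\Sigma_n\cap B_r(p)$ is a disk which contains $\partial E_n$. So it contains $E_n$.

If $p\in\Gamma$, multiply (\ref{sub}) by a cutoff which vanishes on $B_r(p)$, equals $1$ outside $B_{2r}(p)$, and has gradient at most $2/r$. Integrating over $E_n$ and using (\ref{area}), we get
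$$\int_{E_n-B_{2r}(p)}|\nabla w|\le C'r\qquad\mbox{for large }n.$$
If the claim fails, then for some small $s<\delta/4$, infinitely many $E_n$ contain a point $q_n$ at distance $s$ from $p$. The monotonicity formula gives $|E_n\cap B_{s/2}(q_n)|\ge cs^2$, and $|\nabla w|\ge3\delta^2/4$ on this ball. This is a contradiction for small $r$, and the claim follows.

Parametrize $D_n$ by a conformal homeomorphism $u_n:\ov{D^2}\to D_n$, with $u_n(\omega)=\varphi((1-1/n)\omega)$ when $\omega^3=1$. The energies are bounded by (\ref{area}), and the boundary curves converge uniformly to the Jordan curve $\varphi|_{\partial D^2}$. By the Courant--Lebesgue lemma \cite[Chapter 4]{DHS}, the $u_n$ are equicontinuous on $\partial D^2$. The same lemma shows that each point of $\ov{D^2}$ is enclosed by a small circle or circular crosscut with arbitrarily short image, whose radius is bounded below independently of $n$. By the claim, the $u_n$ are equicontinuous on $\ov{D^2}$. A subsequence converges uniformly to a map $u:\ov{D^2}\to\Sigma_\infty\cup\Gamma$, which takes $\partial D^2$ monotonically onto $\Gamma$ with degree one.

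By (\ref{sub}), each $w\circ u_n$ is subharmonic, and hence so is $w\circ u$. If $u$ sent an interior point to $\Gamma$, then $w\circ u$ would attain its maximum there. It would follow that $u(\ov{D^2})\subset\Gamma$, which the degree excludes. So $u(D^2)\subset\Sigma_\infty$.

On compact subsets of $D^2$, the map $u_n$ followed by the nearest point projection to $\Sigma_\infty$ is injective for large $n$, and its dilatation tends to $1$. So the nonconstant limit $u$ is conformal in $D^2$, and it is injective there by Hurwitz's argument. Thus $u$ embeds $D^2$, and at most collapses disjoint arcs of $\partial D^2$. Such a quotient of a closed disk is a closed disk. Hence $u(\ov{D^2})$ is an embedded stable $H$-disk with boundary $\Gamma$.
\end{proof}

\subsection{Rellich's conjecture}
Rellich's conjecture asks for two $H$-disks with a given boundary. The embedded version in \cite[Corollary 1.2]{Co} fails by Theorem \ref{A}, but it holds when $M$ is a ball.

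\begin{proof}[Proof of Corollary \ref{D}]
Both sides $S^\pm$ of $\Gamma$ are disks. Let $D$ be the disk constructed in Step 5 from one side $S$. It separates the ball $M$. Along $D_n$, the vector $\HH$ points away from the side containing $S_n$, because the corresponding $H$-region is connected.

Join a point of $S$ to an interior point $q$ of $D$ by a path which meets $D$ only at $q$, transversally. The $D_n$ converge to $D$ uniformly, and as a single smooth sheet near $q$. So along $D$, too, $\HH$ points away from the side containing $S$. Hence $S^+$ and $S^-$ give different disks. For $M=\B$ and $H=1$, take $\ov{S^+}$ and $\ov{S^-}$ themselves.
\end{proof}

\section{Concluding Remarks}

\subsection{Where the surgery argument fails}
Step 1 in the proof of \cite[Theorem 3.2]{Co} treats the oriented volume of an immersed disk as the ordinary volume of a region. Step 2 there concludes that exchanging two subdisks with a common boundary preserves $\I_H$.

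The competitor in the proof of Theorem \ref{B} shows what goes wrong. The lens between its crossed sheets is counted with multiplicity $-1$. Exchanging the two faces of the lens reverses their orientations, and the multiplicity becomes $+1$. So $\I_H$ increases by $4H$ times the volume of the lens, and rounding the resulting corner gives no contradiction. The existence proof in \cite[Theorem 4.1]{Co} relies on this embeddedness statement.

\subsection{Dehn's lemma for $H$-disks}
It is asked in \cite[Section 5.2]{Co} whether every nullhomotopic Jordan curve in the boundary of an $H_0$-convex manifold bounds some embedded $H$-disk for $H<H_0$. Theorem \ref{A} shows that the answer is no. Theorem \ref{C} shows that it is yes for curves which are nullhomotopic in $\partial M$, when $M$ is compact and smooth. We have not treated piecewise smooth or noncompact $M$ in Theorem \ref{C}. For $H=0$, the statement $(*)$ is the theorem of Meeks and Yau, and our examples do not affect it.

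\end{document}
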